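# Cliques near Turán's bound: delete twins and universal vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Golovach, Sagunov and Simonov proved that deciding whether a graph with at least $t_r(n)-k$ edges has a clique of size $\ell\le r+1$ compresses in linear time to CLIQUE on at most $5k$ vertices. We give a simpler algorithm and a simpler proof. Delete twins, delete universal vertices, and answer "yes" if more than $5k$ vertices remain. Correctness follows from Zykov's proof of Turán's theorem, with the symmetrizations performed in a suitable order.

## 1. Introduction

Graphs are finite and simple. We write $N(v)$ for the open neighbourhood of $v$, $d(v)$ for its degree, $e(G)$ for the number of edges and $\omega(G)$ for the clique number. Let $t_r(n)$ be the largest number of edges in an $r$-partite graph on $n$ vertices, that is, the number of edges of the Turán graph.

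We reprove the main theorem of Fomin, Golovach, Sagunov and Simonov.

**Theorem 1** ([3, Theorem 2]). *Given a graph $G$ with $n$ vertices and $m\ge t_r(n)-k$ edges, and an integer $\ell\le r+1$, one can compute in time $O(n+m)$ a graph $C$ on at most $5k$ vertices and an integer $\ell'$ such that $\omega(G)\ge\ell$ if and only if $\omega(C)\ge\ell'$.*

### Previous work

The only earlier proof I know is the one in [3]. It has four stages.

1. Run Erdős's degree-majorization algorithm [2] to obtain a vertex partition.
2. Show by double counting that, unless a large clique was found, $G$ is within $3k$ edits of the corresponding complete multipartite graph, with further control on the added and deleted edges and their endpoints. (The $3k$ bound also appears in Füredi [4].)
3. Apply two reduction rules, adapted to the partition and the edited pairs, and prove them safe.
4. Charge the surviving vertices to the edits.

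This yields an algorithm with running time $2.49^k\cdot(n+m)$.

On the structural side, Tyomkyn and Uzzell [9] studied twins in nearly extremal $K_{r+1}$-saturated graphs. Kelly and Postle [7] showed that nearly extremal $K_{r+1}$-free graphs contain an independent set at least half of whose vertices are adjacent to everything outside it. Zykov's symmetrization [10] has been used to prove other stability results, for example in [8, 9].

### What is new

Two vertices are *twins* if they have the same neighbourhood. To form the *core* of $G$, keep one vertex from each twin class, and then delete all universal vertices of the resulting graph. Let $\mu(G)$ be the number of vertices of the core.

Both reductions are standard. The new result is that they suffice on their own.

**Theorem 2.** *Every $K_{r+1}$-free graph $G$ on $n$ vertices satisfies*
$$\mu(G)\le 5\,\bigl(t_r(n)-e(G)\bigr).$$

Theorem 1 follows at once. The proof needs no Erdős partition, edit sets, double counting or specially adapted reduction rules, and the core does not depend on $r$, $k$ or $\ell$.

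Section 2 contains the whole proof of both theorems. It does not even assume Turán's theorem. Section 3 is not needed for either theorem. It shows that the constant in Theorem 2 is sharp, improves the decision time to $O(1.97^k+n+m)$, and explains how to output a clique.

## 2. The proof

Call a twin class *full* if it is adjacent to every vertex outside it. Equivalently, a full class is a nonempty set $P$ with $N(p)=V(G)\setminus P$ for all $p\in P$. Let $c(G)$ be the number of twin classes and $s(G)$ the number of full ones. The core has one vertex for each class that is not full. Since twins are nonadjacent and interchangeable,
$$\mu(G)=c(G)-s(G),\qquad \omega(G)=s(G)+\omega(\operatorname{core}G).\tag{1}$$

For distinct nonadjacent vertices $x,u$, the *symmetrization* $G[x\to u]$ is obtained by replacing the neighbourhood of $x$ with $N(u)$. It *gains* $d(u)-d(x)$ edges. It does not increase $\omega$, because in any new clique we may replace $x$ by $u$. Its *cost* is the decrease in $\mu$.

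Call the pair $(x,u)$ *nested* if $N(x)\subsetneq N(u)$. Such vertices are nonadjacent, as $u\notin N(u)$.

**Lemma 3.**

*(a) If $(x,u)$ is nested, then $G[x\to u]$ gains some number $g\ge1$ of edges and costs at most $4g$.*

*(b) If $G$ has no nested pair, then every symmetrization $G[x\to u]$ costs at most $1$.*

*Proof.* (a) The operation just adds $g$ edges at $x$, so only $g+1$ vertices change their neighbourhoods. Hence $c$ falls by at most $g+1$. Every new full class contains one of these vertices, so $s$ rises by at most $g+1$. The cost is at most $2g+2\le4g$.

(b) Adding a twin changes neither $c$ nor $s$, so it suffices to compare $G$ with $G-x$. If two vertices are twins in $G-x$, their neighbourhoods in $G$ differ at most in $x$. They are not nested, so they are twins in $G$. Hence $c(G-x)\ge c(G)-1$.

Now let $P$ be a full class of $G-x$. Its vertices are twins in $G$, so $x$ is adjacent to all of them or to none. In the first case $P$ is full in $G$. In the second case $N(x)\subseteq N(p)$ for $p\in P$, so equality holds and $P\cup\{x\}$ is full in $G$. Hence $s(G-x)\le s(G)$. ∎

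The next lemma is the familiar three-vertex form of Zykov's argument (see [1]), with one extra rule: nested pairs go first.

**Lemma 4.** *If $\mu(G)>0$, then there are one or two successive symmetrizations with total gain $g\ge1$ and total cost at most $5g$.*

*Proof.* If $G$ has a nested pair, use Lemma 3(a). Suppose it has none.

Among the vertices outside the full classes, choose $u$ of maximum degree. It has a non-neighbour $x$ outside its twin class. Since $(x,u)$ is not nested, there is a vertex $y\in N(x)\setminus N(u)$, and $y\ne u$. A full class containing $x$ or $y$ would also contain their non-neighbour $u$. So neither lies in a full class, and $d(x),d(y)\le d(u)$.

Pass to $G_1=G[x\to u]$. The gain is nonnegative, and the cost is at most $1$ by Lemma 3(b). There are two cases.

* If $G_1$ has a nested pair, symmetrize it. This gains $g'\ge1$ edges, and the total cost is at most $1+4g'\le5g'$.
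* Otherwise pass to $G_1[y\to u]$. The first step lowered $d(y)$ by one and left $d(u)$ unchanged, so this gains at least one edge. The total cost is at most $2$. ∎

**Proof of Theorem 2.** Apply Lemma 4 as long as $\mu>0$. The number of edges increases each time, so we reach a graph $G^*$ with $\mu(G^*)=0$. All its classes are full, so it is complete multipartite, with $\omega(G^*)\le r$ classes. Thus $e(G^*)\le t_r(n)$. Summing the costs gives
$$\mu(G)\le5\bigl(e(G^*)-e(G)\bigr)\le5\bigl(t_r(n)-e(G)\bigr).\qquad∎$$

**Proof of Theorem 1.** Compute the core.

* If it has at most $5k$ vertices, output it with $\ell'=\max\{\ell-s(G),0\}$. This instance is equivalent by (1).
* Otherwise Theorem 2 gives $\omega(G)\ge r+1\ge\ell$. Output a trivial yes-instance, such as the empty graph with $\ell'=0$.

The twin classes are found by standard partition refinement [5]. Start with the single class $V(G)$. For each vertex $v$, split every class $P$ that meets $N(v)$ by moving $P\cap N(v)$ to a new class, and discard empty classes. With doubly linked lists this takes time $O(1+d(v))$. A final class $P$ is full exactly when its vertices have degree $n-|P|$. So the core is computed in time $O(n+m)$. ∎

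## 3. Complements

### The constant in Theorem 2 is sharp

Let $G$ be the complement of $k$ disjoint $5$-cycles, so that $n=5k$ and $\omega(G)=2k$. Take $r=2k$. The Turán graph has $k$ parts of size $3$ and $k$ parts of size $2$, so it has $4k$ non-edges. The graph $G$ has $5k$ non-edges, so $e(G)=t_r(n)-k$. It has no twins and no universal vertex, so $\mu(G)=5k$.

### A faster decision algorithm

Harris and Narayanaswamy [6] gave a deterministic algorithm that decides whether an $N$-vertex graph has a vertex cover of size at most $q$ in time $1.25284^qN^{O(1)}$.

**Corollary 5.** *For inputs as in Theorem 1, one can decide whether $\omega(G)\ge\ell$ in time $O(1.97^k+n+m)$.*

*Proof.* Follow $c$ instead of $\mu$ in Section 2. It falls by at most $g+1$ in Lemma 3(a) and by at most $1$ in Lemma 3(b). Hence it falls by at most $g+2\le3g$ in Lemma 4. At the end, $c(G^*)=\omega(G^*)\le\omega(G)$. So if $G$ is $K_{r+1}$-free, then $c(G)\le\omega(G)+3k$. In particular, every no-instance has $c(G)-\ell<3k$.

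We may therefore answer "yes" if $c(G)-\ell\ge3k$ or $\mu(G)>5k$. Otherwise, by (1), $\omega(G)\ge\ell$ holds exactly when the complement of the core has a vertex cover of size at most $c(G)-\ell<3k$. That graph has at most $5k$ vertices, and $1.25284^3<1.97$. ∎

### Producing a clique

A clique of the core extends to a clique of $G$ by adding one vertex from each full class. When the compression answers "yes" outright, a witness can be found as follows. Thus the search version of the $2.49^k\cdot(n+m)$ algorithm of [3] is also retained.

**Proposition 6.** *If $m\ge t_r(n)-k$ and $\mu(G)>5k$, then a $K_{r+1}$ in $G$ can be found in time $O((k+1)(n+m))$.*

*Proof.* Since $\mu(G)>0$, the graph has an edge, which settles $r=1$. For $r\ge2$ we have $m\ge t_2(n)-n/5$, so $n^2=O(n+m)$.

Apply Lemma 4 until the graph has more than $t_r(n)$ edges. Until then the total gain is at most $k$, so $\mu$ stays positive. At most $k+1$ applications are needed.

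Each application takes time $O(n^2)$, because we need not search for nested pairs. Proceed as if there were none, recomputing the twin classes at each step. If $y$ does not exist, then $(x,u)$ is nested. If an attempted symmetrization costs more than $1$, the proof of Lemma 3(b) exhibits a nested pair in the graph before that step, by comparing its twin classes with and without the replaced vertex. In either case, symmetrize that nested pair instead and end the application.

In a graph with more than $t_r(n)$ edges, the usual greedy algorithm [2] finds a $K_{r+1}$. Take a vertex of maximum degree $d$. Its neighbourhood spans more than $t_r(n)-d(n-d)\ge t_{r-1}(d)$ edges, so we can recurse there, ending with an edge when $r=1$. Updating degrees as vertices are discarded takes time $O(n^2)$ in total.

Finally, undo the symmetrizations in reverse order. When undoing $x\to u$, replace $x$ by $u$ if $x$ is in the clique. ∎
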